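# Network-independent stability of phase-locking in $k$-partite networks of delay-coupled oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

Phase oscillators that are split into $k$ sets, with delayed coupling between different sets, have cluster solutions whose frequencies and phase shifts are the same on every $k$-partite network. We determine when the stability of these solutions is also independent of the network. For $k\ge3$ and irreducible coupling, we show that the characteristic roots of all connected undirected networks are dense in a minimal Gershgorin set defined by a $k\times k$ matrix. This gives the exact worst-case growth rate of perturbations. It also shows that a solution is stable on every connected network if and only if each of the $k(k-1)$ linearised couplings is positive. Positivity of the $k$ row sums, proposed earlier as a criterion, is not sufficient. For regular networks we obtain a different exact description of the roots, and a closed-form criterion for splay states with an arbitrary coupling function. For identical oscillators with sinusoidal coupling and $k\ge 3$, the only cluster solutions that are stable on all connected networks are in-phase states and a window of tripartite splay states. For $k\ge5$, splay states are unstable on every network beyond an explicit delay.

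## I. Introduction

The wiring of an oscillator network is often known much less precisely than the interactions along its links. Stability criteria that do not refer to the wiring are therefore particularly useful. The best known one for delayed coupling is due to Earl and Strogatz [1]. If all phase oscillators receive the same number of inputs, the stability of the in-phase state is decided by the sign of one derivative of the coupling function.

In this paper we ask what replaces this criterion for cluster states on multipartite networks. The oscillators of each partition are then in synchrony, and the partitions are shifted in phase. Such a state exists on all $k$-partite networks at once. However, the links now carry different linearised couplings, and the two directions of a single link can carry couplings of opposite sign.

Two delay-coupled oscillators were analysed by Schuster and Wagner [2], and in-phase and anti-phase states on bipartite networks by Punetha, Ramaswamy and Atay [3]. Singha and Ramaswamy [4] formulated the $k$-partite model and found its splay solutions. They proposed that a cluster solution is stable exactly when $k$ sums of linearised couplings are positive. It is classical that positivity of all the individual couplings is sufficient: this is Ermentrout's criterion [5], and the Gershgorin argument of Ref. [1] extends it to delays. Other exact results require additional structure. Splay and cluster states have been studied on small motifs, circulant networks and globally coupled networks [6–8]. The master stability method of Dahms, Lehnert and Schöll [9] applies when each group has one source of input, or when the coupling matrices commute, and Orosz [10] has given conditions for a modal decomposition about cluster states. The recent extension to heterogeneous networks by Barioni, Montanari and Motter [11] is exact under a simultaneous triangularisation condition.

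The present analysis requires no such structure. We find the closure of the set of all characteristic roots that a cluster solution can have as the network varies. The answer is a minimal Gershgorin set of the kind introduced by Varga [12], who showed that such sets are sharp when the entries of a matrix can be given arbitrary complex phases. Here the entries are real and are tied together by the symmetry of the adjacency matrix, and for $k=2$ the set is not filled. Our main result is that for $k\ge3$ it is filled by simple, connected, undirected networks. A converse of Ermentrout's criterion follows, along with the exact worst-case growth rate. We also solve the corresponding problem for regular networks, where the answer is different. To our knowledge both results are new.

Section II describes the model and gives the general criterion. The tripartite case is treated in Section II A, and multistability in Section II B. In Section III the problem on regular networks is reduced to $k$ dimensions, and to one dimension for splay states. Section IV is a summary, and the proofs are in the Appendix.

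## II. Phase oscillators on a $k$-partite network

We use the model of Ref. [4]. A *network* is a finite simple undirected graph with partitions $j=1,\dots,k$ of sizes $N_j$, and with no links inside a partition. Let $\mathbf A^{jm}=(\mathbf A^{mj})^{\mathsf T}$ be the blocks of its adjacency matrix. The partial degrees $K_i^{jm}=\sum_l A^{jm}_{il}$ are required to be positive for all $m\ne j$, and we put $P^{jm}_{il}=A^{jm}_{il}/K^{jm}_i$. The phases obey

$$
\dot\theta^j_i(t)=\omega_j+\varepsilon\sum_{m\ne j}\sum_{l=1}^{N_m}P^{jm}_{il}\,h\big(\theta^m_l(t-\tau)-\theta^j_i(t)\big),\tag{1}
$$

where $h$ is $C^1$ and $2\pi$-periodic, $\varepsilon>0$ and $\tau\ge0$. A *cluster solution* has the form $\theta^j_i=\Omega t-\mu_j$. Each $\mathbf P^{jm}$ has unit row sums, so the conditions for its existence,

$$
\Omega=\omega_j+\varepsilon\sum_{m\ne j}h(-\Omega\tau-\mu_m+\mu_j),\qquad j=1,\dots,k,\tag{2}
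$$

do not involve the network. For equal $\omega_j$ there are in-phase solutions, $\mu_j=0$, and splay solutions, $\mu_j=2\pi(j-1)/k$.

Define the linearised couplings and their row sums by

$$
c_{jm}=\varepsilon h'(-\Omega\tau-\mu_m+\mu_j)\quad(m\neq j),\qquad c_{jj}=0,\qquad S_j=\sum_m c_{jm}.\tag{3}
$$

A perturbation $v^j_ie^{\lambda t}$ solves the linearised equations if

$$
d_j(\lambda)\,v^j=\sum_{m\ne j}c_{jm}\mathbf P^{jm}v^m,\qquad d_j(\lambda)=(\lambda+S_j)e^{\lambda\tau}.\tag{4}
$$

We call the zeros of the determinant of this system the *roots*. A uniform phase shift always gives the root $\lambda=0$. The solution is *stable* if this root is simple and all others have negative real part. It is *unstable* if some root has positive real part.

Two families of roots are immediate. Vectors that are constant on each partition show that every network has the roots of the $k$-node network, $N_j=1$. On a complete $k$-partite network with $N_j\ge2$, a vector supported on partition $j$ with zero sum gives the root $-S_j$. The criterion proposed in Proposition II of Ref. [4], namely $S_j>0$ for all $j$, controls this second family. As we now show, it does not control the other roots.

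Let $\rho(\lambda)$ be the spectral radius of the nonnegative $k\times k$ matrix $\mathbf B(\lambda)$ with entries $|c_{jm}|/|d_j(\lambda)|$, and put

$$
\Gamma=\{-S_1,\dots,-S_k\}\cup\{\lambda:\rho(\lambda)\ge1\}.\tag{5}
$$

Suppose that $k\ge3$ and that the matrix $\mathbf c=(c_{jm})$ is irreducible, which holds for instance if no coupling vanishes. Our main result (Proposition I) is

$$
\overline{\bigcup_{G\ \text{connected}}\{\text{roots on the network }G\}}=\Gamma .\tag{6}
$$

The supremum of the growth rates over all connected networks is therefore the unique real number $\Lambda$ with

$$
\rho(\Lambda)=1,\qquad \Lambda>-\min_jS_j.\tag{7}
$$

This number is positive as soon as a single coupling is negative, however small. Including the degenerate cases, we obtain for every $k\ge2$ (Proposition II):

> *A cluster solution is stable on every connected $k$-partite network if and only if*
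> $$\varepsilon h'(-\Omega\tau-\mu_m+\mu_j)>0\quad\text{for all } j\ne m.\tag{8}$$

For $\mu_j=0$ this is the Earl–Strogatz condition.

The mechanism behind Eq. (6) is heterogeneity of the degrees. A link between a node of small partial degree and a node of large partial degree is felt almost only by the former, so it acts as a directed link. Along a path that stays between two partitions, the degrees would have to grow forever to maintain this effect. With a third partition the growth can be restarted, because each block is normalised separately. The Appendix turns this observation into an explicit family of networks.

### A. The tripartite case, $k=3$

Take $h=\sin$ and $\omega_j=\omega$. The splay frequencies then satisfy $\Omega=\omega+\varepsilon\sin\Omega\tau$ for every $k$ [4]. Write $\Omega\tau=(2n+1)\pi+\beta$ with $-\pi<\beta\le\pi$. For $k=3$, each row of $\mathbf c$ contains the two couplings $\varepsilon\cos(\beta\mp\pi/3)$, whose sum is $\varepsilon\cos\beta$.

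The row sums are positive for $|\beta|<\pi/2$. By Eq. (8), the state is stable on all connected networks exactly when

$$
|\beta|<\pi/6.\tag{9}
$$

For $\pi/6<|\beta|<\pi/2$ it is unstable on some connected network, at every value of the delay. In this range Eq. (7) becomes

$$
(\Lambda+\varepsilon\cos\beta)\,e^{\Lambda\tau}=\sqrt3\,\varepsilon\,|\sin\beta| .\tag{10}
$$

### B. Solution branches and multistability

We keep $h=\sin$ and $\omega_j=\omega$. For $k\ge3$, all solutions of Eq. (2) that satisfy Eq. (8) can be listed (Proposition V). They are the in-phase states with $\cos\Omega\tau>0$ and, for $k=3$ only, the splay states of Eq. (9) in either cyclic order.

At large delay there are also restrictions that no choice of network can avoid. If a splay state with $k\ge3$ is not unstable on even one network, then (Proposition V)

$$
\varepsilon^2\tau^2\Big(\frac{k^2}{4}-k\cos^2\Omega\tau\Big)<\pi^2\qquad\text{and}\qquad\varepsilon\tau\cos\Omega\tau\le1 .\tag{11}
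$$

To count branches, write the frequency equation as $\beta+\varepsilon\tau\sin\beta=\omega\tau-(2n+1)\pi$. Its left side increases on $|\beta|<\pi/2$. For $0<\beta_0\le\pi/2$, the number of splay frequencies with $|\beta|<\beta_0$ therefore differs by at most one from

$$
(\beta_0+\varepsilon\tau\sin\beta_0)/\pi .\tag{12}
$$

There are three cases.

* **$k=3$.** For large $\varepsilon\tau$, Eq. (11) forces $|\beta|<\pi/2$ and $\sin^2\beta<\tfrac14+\pi^2/(3\varepsilon^2\tau^2)$. Together with Eq. (9), this shows that every connected tripartite network has $\varepsilon\tau/2\pi+O(1)$ stable splay frequencies, uniformly in the network. The row-sum condition would give twice as many.

* **$k=4$.** For large $\varepsilon\tau$, Eq. (11) forces $|\beta|<\pi/2$ and $\varepsilon\tau|\sin\beta|<\pi/2$. Hence $|\omega\tau-(2n+1)\pi|<\pi$, and all splay frequencies but at most one are unstable on every network.

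* **$k\ge5$.** All splay states are unstable on every network when
$$\varepsilon\tau\ge\frac{2\pi}{\sqrt{k(k-4)}}.\tag{13}$$
For the values $k=7$ and $\varepsilon=0.05$ used in Fig. 2 of Ref. [4], this covers all $\tau\ge27.5$.

Thus for $k\ge3$, the linear growth in the number of stable splay states that was reported in Ref. [4] occurs only in the tripartite case.

## III. Dimensional reduction

The networks used to prove Eq. (6) have very unequal degrees, so it is natural to ask what happens for more homogeneous ones. Call a network *regular* if each $K_i^{jm}$ is independent of $i$. More generally, let $E_{jm}$ be the number of links between partitions $j$ and $m$, and call the network *proportional* if

$$
p^j_i=K_i^{jm}/E_{jm}\quad\text{is independent of } m.\tag{14}
$$

Regular networks are proportional, and so are all bipartite networks.

On proportional networks, each block can be replaced by one complex number, even though the blocks need not commute. The closure of the set of roots, taken over connected proportional networks or over connected regular ones, is (Proposition III)

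$$
\Gamma_H=\Big\{\lambda:\ \det\big(d_j(\lambda)\delta_{jm}-c_{jm}z_{jm}\big)=0\ \text{ for some } z_{jm}=\overline{z_{mj}},\ |z_{jm}|\le1\Big\}.\tag{15}
$$

For $k\ge3$, Eq. (6) says that the Hermitian constraint on $z$ disappears when arbitrary degrees are allowed.

For a splay state, $c_{jm}$ depends only on $s=m-j \bmod k$, and the problem reduces to a single scalar equation. Put

$$
c_s=\varepsilon h'\Big(-\Omega\tau-\frac{2\pi s}{k}\Big),\qquad c_s^\pm=\frac{c_s\pm c_{k-s}}2,\qquad S=\sum_{s=1}^{k-1}c_s .
$$

For $\tau>0$ and any coupling function, the splay state is stable on all connected proportional networks if and only if (Proposition IV)

$$
c_s^+>0\ \text{ for all } s,\qquad\text{and}\qquad \Theta\equiv\sum_{s=1}^{k-1}\frac{(c_s^-)^2}{c_s^+}\le\frac{(1+S\tau)^2}{\tau(2+S\tau)} .\tag{16}
$$

The second inequality is a long-wave condition of Eckhaus type, as found for rotating waves in other delay systems [13]. Here it controls all modes of all these networks.

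For $h=\sin$ we have $c_s^+=\varepsilon\cos\Omega\tau\cos(2\pi s/k)$. When $k\ge4$ these numbers cannot all be positive, and a regular network with only $2k$ nodes already fails to be stable. When $k=3$, Eq. (16) becomes

$$
|\beta|<\frac\pi2,\qquad 3\tan^2\beta\le1+\frac1{S\tau(2+S\tau)},\qquad S=\varepsilon\cos\beta .\tag{17}
$$

This window is strictly wider than that of Eq. (9). For example, the splay state with $\beta=\pi/3$ and $\varepsilon\tau=0.1$ satisfies Eq. (17), so it is stable on every connected regular tripartite network. Yet Eq. (10) shows that on some irregular network its perturbations grow at a rate larger than $0.8\,\varepsilon$.

## IV. Summary

We have determined the possible characteristic roots of a cluster solution over all undirected $k$-partite networks, and over all regular ones. In the first case, for $k\ge3$, the Gershgorin bound cannot be improved anywhere in the complex plane. Positivity of every coupling is then the exact condition for stability on all connected networks, and Eq. (7) gives the worst growth rate when a coupling is negative. In the second case, the symmetry of the links survives as a Hermitian constraint, and some negative couplings can be tolerated. Propositions I–III use only the matrix $\mathbf c$, so they also hold when each ordered pair of partitions has its own coupling function.

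All statements concern the linear stability of states in which each partition is synchronised. The destabilising networks constructed below are large, and we have not tried to minimise their size. It would be of interest to find how much heterogeneity of the degrees is needed to move the roots a given distance from $\Gamma_H$.

## Appendix: Stability of the phase-locked states

We write $\iota=\sqrt{-1}$ and use three standard tools.

*Perron–Frobenius theory* [14]. The spectral radius of an irreducible nonnegative matrix is a simple eigenvalue with positive left and right eigenvectors. It increases strictly when any entry increases, and it exceeds the spectral radius of each proper principal submatrix. It lies strictly between the smallest and largest row sums unless these are equal.

*Hurwitz's theorem.* If holomorphic functions converge uniformly on a disc to $F\not\equiv0$, and $F$ vanishes at the centre, then they have zeros converging to the centre. We apply this to determinants $\det(\mathbf D(\lambda)-\mathbf C)$, where $\mathbf C$ is constant and $\mathbf D$ is diagonal with entries among the $d_j$. Such a determinant is nonzero for large real $\lambda$, so each of its zeros persists under small changes of $\mathbf C$.

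*Integer weights.* Consider a connected $k$-partite graph with symmetric integer weights $w(u,u')\ge2$ on its edges, and define $\mathbf P^{jm}$ by normalising the weights. Each root of this weighted graph is a root of a connected network. To see this, choose $H>\max w$ and replace each vertex $u$ by copies $(u,t)$, $t\in\mathbb Z_H$. Orient each edge arbitrarily. For an edge from $u$ to $u'$, link $(u,t)$ to $(u',t+s)$ for $0\le s<w(u,u')$. The resulting simple graph is connected, since $s=0$ and $s=1$ both occur. Each copy of $u$ has $w(u,u')$ neighbours among the copies of $u'$, and conversely. A solution of Eq. (4) on the weighted graph therefore lifts to one that is constant on copies. This is the usual lifting from an equitable partition [15].

We also need one elementary approximation. With $\chi=e^{2\pi\iota/Q}$, the numbers

$$
\tilde z=\frac{\sum_{s\in\mathbb Z_Q}a(s)\chi^s}{\sum_{s\in\mathbb Z_Q}a(s)},\qquad a(s)\ge2\ \text{integers},\tag{A1}
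$$

are dense in the polygon spanned by the $Q$th roots of unity. Any finite set of points in the closed unit disc can thus be approximated as closely as desired, using one large $Q$.

### 1. The roots on arbitrary networks

**Proposition I.** *For any $k\ge2$, every root on every network lies in $\Gamma$. If $k\ge3$ and $\mathbf c$ is irreducible, then every point of $\Gamma$ is a limit of roots on connected networks.*

*Proof.* Let $v\neq0$ solve Eq. (4) with $\lambda\notin\{-S_j\}$, and put $x_j=\max_i|v^j_i|$. Then $|d_j|x_j\le\sum_m|c_{jm}|x_m$, that is, $\mathbf B(\lambda)x\ge x$. Hence $\rho(\lambda)\ge1$. Since $\Gamma$ is closed, it also contains all limits of roots.

For the converse, the points $-S_j$ are roots on complete networks. Fix any other point $\lambda_0\in\Gamma$.

*Step 1: choice of phases.* Put

$$
z_{jm}=\frac{\operatorname{sgn}(c_{jm})\,d_j(\lambda_0)}{\rho(\lambda_0)\,|d_j(\lambda_0)|},\qquad M_{jm}(\lambda)=\frac{c_{jm}z_{jm}}{d_j(\lambda)},\qquad q_{jm}=M_{jm}M_{mj}.
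$$

Then $|z_{jm}|\le1$. The matrix $\mathbf M(\lambda_0)=\mathbf B(\lambda_0)/\rho(\lambda_0)$ is nonnegative and irreducible, with spectral radius one, so $\mathbf M(\lambda_0)x=x$ for some positive $x$.

The number $\sqrt{q_{jm}(\lambda_0)}$ is the spectral radius of a $2\times2$ principal submatrix. This submatrix is proper because $k\ge3$, so $q_{jm}(\lambda_0)<1$. Choose a closed disc $U$ centred at $\lambda_0$ which contains no $-S_j$ and on which all $|q_{jm}|<1$.

*Step 2: a ladder system.* Introduce unknowns $y(j,m,\ell)$ for $j\ne m$ and $1\le\ell\le L$, and the equations

$$
d_j(\lambda)\,y(j,m,\ell)=c_{jm}z_{jm}\,y(m,j,\ell+1)+\sum_{r\ne j,m}c_{jr}z_{jr}\,y(r,j,1),\tag{A2}
$$

with $y(\cdot,\cdot,L+1)=0$. One may think of a walk on the partitions that has arrived at $j$ from $m$, and has used the pair $\{j,m\}$ exactly $\ell$ times in a row. Recording the last step in this way is borrowed from the theory of non-backtracking walks [16].

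We claim that for large even $L$, Eq. (A2) has a nonzero solution at a value of $\lambda$ as close to $\lambda_0$ as desired. For $\lambda\in U$, write

$$
u_{jm}=y(j,m,1),\qquad\sigma_{jm}=\sum_{r\ne j,m}M_{jr}u_{rj}.
$$

Equation (A2) then reads $y(j,m,\ell)=\sigma_{jm}+M_{jm}\,y(m,j,\ell+1)$, which determines every level from $u$ by descending from $\ell=L$. For $L=2n$, the result is consistent at level one exactly when

$$
u_{jm}=\big(1+q_{jm}+\dots+q_{jm}^{\,n-1}\big)\big(\sigma_{jm}+M_{jm}\sigma_{mj}\big).\tag{A3}
$$

Write this as $u=\mathbf T_n(\lambda)u$, a system of fixed dimension $k(k-1)$. Uniformly on $U$, $\mathbf T_n$ converges to the matrix $\mathbf T_\infty$ in which the geometric sum is replaced by $(1-q_{jm})^{-1}$.

At $\lambda_0$, take $u_{jm}=x_j$. Then $\sigma_{jm}=x_j-M_{jm}x_m$, and so

$$
\sigma_{jm}+M_{jm}\sigma_{mj}=(1-q_{jm})\,x_j .
$$

Thus $\det(\mathbf I-\mathbf T_\infty)$ vanishes at $\lambda_0$. This determinant is meromorphic in the whole plane and tends to one as $\lambda\to+\infty$, so it does not vanish identically on $U$. By Hurwitz's theorem, $\det(\mathbf I-\mathbf T_n)$ has zeros converging to $\lambda_0$, which proves the claim. We now fix $L$.

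*Step 3: an undirected graph.* Approximate each $z_{jm}$ by a number $\tilde z_{jm}$ of the form (A1), with weights $a_{jm}(s)$ and a common $Q\ge2$. Let $R$ be a large integer. Take vertices $(j,m,\ell,g)$ with $j\ne m$, $1\le\ell\le L$ and $g\in\mathbb Z_Q$, and place each in the partition given by its first index. For every $s\in\mathbb Z_Q$, join the vertex $(j,m,\ell,g)$ by an undirected edge to

* (a) $(r,j,1,g+s)$ with weight $R\,a_{jr}(s)$, for each $r\ne j,m$;
* (b) $(m,j,\ell+1,g+s)$ with weight $R^{\ell+1}a_{jm}(s)$, if $\ell<L$;
* (c) $(m,j,L,g+s)$ with weight $R^{L+1}$, if $\ell=L$.

Each edge of type (c) is listed from both of its ends and is counted once. Each other edge is listed exactly once, and we call the vertex from which it is listed its tail and the other end its head.

Every vertex has edges to every other partition. Edges (b) and (c) connect all vertices that have the same unordered pair $\{j,m\}$, and edges (a) connect the pair $\{j,m\}$ to $\{j,r\}$. The graph is therefore connected.

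Consider the normalised weights at $(j,m,\ell,g)$. Every edge with this vertex as its head comes from partition $m$. Hence its edges to a partition $r\ne m$ are exactly those listed in (a), with normalised weights $a_{jr}(s)/\sum_{s'}a_{jr}(s')$.

Its edges to partition $m$ are of two kinds. Those listed in (b) or (c) have weights proportional to $R^{\ell+1}$. Those of which it is the head have weights proportional to $R^{\ell}$; they are of type (a) if $\ell=1$ and of type (b) if $\ell>1$. The number of edges does not depend on $R$. As $R\to\infty$, the normalised weights of the second kind therefore tend to zero.

All weights depend on the last indices only through their difference. The vectors

$$
v(j,m,\ell,g)=y(j,m,\ell)\,\chi^g
$$

thus form an invariant subspace for Eq. (4). On this subspace the edges (c) contribute nothing, because $\sum_s\chi^s=0$. As $R\to\infty$, the coefficients of the restricted system converge to those of Eq. (A2) with $\tilde z$ in place of $z$.

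Choose $\tilde z$ close to $z$, and then $R$ large. By Hurwitz's theorem, the weighted graph has a root as close as desired to the value found in Step 2. Replacing the integer weights by copies gives a connected network with the same root. ∎

### 2. Stability on all connected networks

**Proposition II.** *(a) Let $k\ge3$ and let $\mathbf c$ be irreducible. Equation (7) has a unique solution $\Lambda$, and it is the supremum of the real parts of the roots over all connected networks. If some $c_{jm}<0$, then $\Lambda>0$.*

*(b) For any $k\ge2$, a cluster solution is stable on every connected network if and only if $c_{jm}>0$ for all $j\ne m$.*

*Proof.* (a) For real $r>-\min_jS_j$, each $d_j(r)$ is positive and increasing, so $\rho(r)$ is continuous and strictly decreasing. It tends to zero as $r\to\infty$. It diverges at the left end of the interval, because a row of $\mathbf B$ diverges there and every index lies on a cycle of nonzero entries. This gives a unique $\Lambda$, and $\Lambda\in\Gamma$.

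If $\operatorname{Re}\lambda=r>\Lambda$, then $|d_j(\lambda)|\ge d_j(r)$, and so $\rho(\lambda)\le\rho(r)<1$. Thus $\Lambda=\max\operatorname{Re}\Gamma$, and Proposition I identifies it with the supremum.

Suppose that some $c_{jm}<0$. If $\min_jS_j\le0$, then $\Lambda>0$ by Eq. (7). Otherwise all row sums of $\mathbf B(0)$ are at least one, and one of them is larger. Then $\rho(0)>1$, and again $\Lambda>0$.

(b) Sufficiency is the classical argument [1,5]. Let all $c_{jm}>0$. If $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, then $|d_j(\lambda)|>S_j$, so $\lambda\notin\Gamma$. At $\lambda=0$, the matrix of Eq. (4) is the Laplacian of a strongly connected graph with positive weights. Its adjugate is a nonzero multiple of $\mathbf 1u^{\mathsf T}$, where $u$ is a positive left null vector. The derivative of the determinant at zero is therefore a nonzero multiple of $\sum_{j,i}u^j_i(1+S_j\tau)>0$. Hence the zero root is simple.

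For necessity, suppose first that $c_{jm}=0$ for some $j\ne m$. Take three copies of the $k$-node network. Link node $m$ of the second copy to node $j$ of the first copy and to node $j$ of the third. This network is connected. Since $c_{jm}=0$, the equations of the first and third copies are unchanged, so the system is block triangular. Each of these two blocks has a zero root, and the solution is not stable.

If no coupling vanishes and one is negative, part (a) gives an unstable network for $k\ge3$. For $k=2$ some $S_j$ is then negative, and the complete network with $N_1=N_2=2$ is unstable. ∎

### 3. The roots on proportional networks

**Proposition III.** *Every root on a proportional network lies in $\Gamma_H$. Every point of $\Gamma_H$ is a limit of roots on connected regular networks.*

*Proof.* The first part is an instance of the block numerical range inclusion [17]. On partition $j$ use the inner product $\langle u,v\rangle=\sum_ip^j_i\,\overline{u_i}\,v_i$. By Eq. (14),

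$$
\langle v^j,\mathbf P^{jm}v^m\rangle=\frac1{E_{jm}}\sum_{i,l}A^{jm}_{il}\,\overline{v^j_i}\,v^m_l .\tag{A4}
$$

Exchanging $j$ and $m$ conjugates this quantity. By the Cauchy–Schwarz inequality, its modulus is at most $x_jx_m$, where $x_j=\|v^j\|$. Let $z_{jm}$ be the quantity (A4) divided by $x_jx_m$, or zero if $x_jx_m=0$. Taking the inner product of Eq. (4) with $v^j$ gives $d_jx_j=\sum_mc_{jm}z_{jm}x_m$. Hence $\lambda\in\Gamma_H$.

Conversely, let $z$ be as in Eq. (15), and approximate $z_{jm}$ for $j<m$ by Eq. (A1). Take vertices $(j,g)$ with $g\in\mathbb Z_Q$. For $j<m$, join $(j,g)$ to $(m,g+s)$ with weight $a_{jm}(s)$. On vectors $y_j\chi^g$, the blocks $\mathbf P^{jm}$ and $\mathbf P^{mj}$ act as multiplication by $\tilde z_{jm}$ and by its conjugate. Hurwitz's theorem gives a root near the prescribed point. Replacing the weights by copies gives a connected regular network. The set $\Gamma_H$ is closed, since $z$ ranges over a compact set. ∎

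### 4. Splay states on proportional networks

**Proposition IV.** *Let $\tau>0$. If Eq. (16) holds, the splay state is stable on every connected proportional network. If it fails, there is a connected regular network on which the state is not stable.*

*Proof.* All $d_j$ now equal $d(\lambda)=(\lambda+S)e^{\lambda\tau}$. The roots are the solutions of $d(\lambda)=\zeta$, where $\zeta$ runs over the eigenvalues of the block matrix $\mathbf W=(c_{m-j}\mathbf P^{jm})$.

*Sufficiency.* Here $S=\sum_sc_s^+>0$. Normalise an eigenvector by $\sum_j\|v^j\|^2=1$, and put

$$
w_s=\sum_j\langle v^j,\mathbf P^{j,j+s}v^{j+s}\rangle .
$$

By Eq. (A4), $|w_s|\le1$ and $w_{k-s}=\overline{w_s}$. The eigenvalue is $\zeta=\sum_sc_sw_s=X+\iota Y$, where

$$
X=\sum_sc_s^+\operatorname{Re}w_s,\qquad Y=\sum_sc_s^-\operatorname{Im}w_s .
$$

The Cauchy–Schwarz inequality gives

$$
X^2\le S\sum_sc^+_s(\operatorname{Re}w_s)^2,\qquad Y^2\le\Theta\sum_sc_s^+(\operatorname{Im}w_s)^2 .
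$$

Put $\kappa=(1+S\tau)^{-2}$. The second condition in Eq. (16) says that $(1-\kappa)\Theta\le S$. It follows that $\zeta$ lies in the filled ellipse

$$
\mathcal E=\{X+\iota Y:\ X^2+(1-\kappa)Y^2\le S^2\}.
$$

For real $\nu\ne0$ we have $|d(\iota\nu)|^2=S^2+\nu^2$ and

$$
|\operatorname{Im}d(\iota\nu)|=|S\sin\nu\tau+\nu\cos\nu\tau|<(1+S\tau)|\nu| .
$$

Therefore $|d(\iota\nu)|^2-\kappa\,(\operatorname{Im}d(\iota\nu))^2>S^2$, that is, $d(\iota\nu)\notin\mathcal E$.

Consequently $d(\lambda)=\zeta$ has no solution on the imaginary axis when $\zeta\in\mathcal E\setminus\{S\}$. Its solutions in the right half-plane obey $|\lambda+S|\le|\zeta|$. By Rouché's theorem, their number is constant on the connected set $\mathcal E\setminus\{S\}$, and it is zero at $\zeta=0$. For $\zeta=S$, the only solution with $\operatorname{Re}\lambda\ge0$ is $\lambda=0$, and $d'(0)=1+S\tau\ne0$.

It remains to show that $S$ is a simple eigenvalue of $\mathbf W$. If $X=S$, then $\operatorname{Re}w_s=1$ for every $s$. Since

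$$
2-2\operatorname{Re}w_s=\sum_j\frac1{E_{j,j+s}}\sum_{i,l}A^{j,j+s}_{il}\,\big|v^j_i-v^{j+s}_l\big|^2,
$$

the eigenvector is constant along links, and hence constant. The positive vector $(p^j_i)$ is a left eigenvector for $S$, because $\sum_ip_i^jP^{jm}_{il}=p^m_l$ and the columns of $\mathbf c$ sum to $S$. It is not orthogonal to the constant vector, so there is no Jordan chain.

*Necessity.* Suppose that $c_s^+\le0$ for some $s$. Take the $2k$ nodes $(j,\pm)$. Link nodes of different partitions if they have the same sign, and also if their partitions differ by $\pm s$. This network is regular and connected. The vector $v(j,\pm)=\pm1$ has eigenvalue $S-2c_s^+$, or $S-c_s^+$ if $2s=k$. If $c_s^+=0$, the zero root is not simple. If $c_s^+<0$, the eigenvalue exceeds $S=d(0)$, and there is a positive real root.

Finally, let all $c_s^+$ be positive, and suppose that the second condition in Eq. (16) fails. For real $t$ put $z_{j,j+s}=\exp(\iota t\,c_s^-/c_s^+)$, which is Hermitian. The matrix $(c_{jm}z_{jm})$ has the constant eigenvector, with eigenvalue

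$$
\zeta(t)=S+\iota\Theta t-\tfrac12\Theta t^2+O(t^3).
$$

Since $d(\lambda)=S+(1+S\tau)\lambda+\tfrac12\tau(2+S\tau)\lambda^2+O(\lambda^3)$, the solution of $d(\lambda)=\zeta(t)$ near zero has

$$
\operatorname{Re}\lambda=\frac{\Theta\,t^2}{2(1+S\tau)}\left[\frac{\Theta\,\tau(2+S\tau)}{(1+S\tau)^2}-1\right]+O(t^3).
$$

This is positive for small $t\ne0$. Thus $\Gamma_H$ meets the open right half-plane, and Proposition III gives an unstable connected regular network. ∎

### 5. Sinusoidal coupling

**Proposition V.** *Let $h=\sin$, $\omega_j=\omega$ and $k\ge3$.*

*(a) The cluster solutions that are stable on every connected network are exactly the in-phase states with $\cos\Omega\tau>0$ and, for $k=3$, the splay states with $|\beta|<\pi/6$ in either cyclic order.*

*(b) A splay state that violates Eq. (11) is unstable on every network.*

*Proof.* (a) The listed states satisfy Eq. (8). Conversely, assume Eq. (8), and put

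$$
\phi=\Omega\tau,\qquad Z=\sum_me^{\iota\mu_m},\qquad Y_j=Ze^{\iota(\phi-\mu_j)}.
$$

Equations (2) and (3) become

$$
\Omega=\omega+\varepsilon\sin\phi-\varepsilon\operatorname{Im}Y_j,\qquad S_j=\varepsilon(\operatorname{Re}Y_j-\cos\phi).
$$

Suppose that $Z\ne0$. The $Y_j$ share their modulus and their imaginary part, so the phases $\mu_j$ take at most two values modulo $2\pi$. As $k\ge3$, two partitions have the same phase, and Eq. (8) gives $\cos\phi>0$. If $\mu_j\not\equiv\mu_m$, then $\operatorname{Re}Y_j=-\operatorname{Re}Y_m$, and $S_j+S_m=-2\varepsilon\cos\phi<0$. This contradicts Eq. (8), so the state is in-phase.

Suppose that $Z=0$. Then $S_j=-\varepsilon\cos\phi>0$. Since

$$
c_{jm}+c_{mj}=2\varepsilon\cos\phi\,\cos(\mu_m-\mu_j)>0,
$$

the unit vectors $e^{\iota\mu_j}$ make pairwise obtuse angles. At most three vectors in the plane can do so. Hence $k=3$, and $Z=0$ makes the phases equally spaced. Equation (8) then reduces to Eq. (9).

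(b) It suffices to consider the $k$-node network, whose roots belong to every network. Its circulant matrix $\mathbf c$ has the eigenvalue $S=-\varepsilon\cos\phi$. If $\varepsilon\tau\cos\phi>1$, then $d'(0)<0$, and $d(\lambda)=S$ has a positive real solution.

The matrix $\mathbf c$ also has the eigenvalue

$$
\zeta=\sum_{s=1}^{k-1}\varepsilon\cos\Big(\phi+\frac{2\pi s}k\Big)e^{-2\pi\iota s/k}=S+\frac{k\varepsilon}2e^{\iota\phi},
$$

for which

$$
\nu^2\equiv|\zeta|^2-S^2=\varepsilon^2\Big(\frac{k^2}4-k\cos^2\phi\Big).
$$

Suppose that $\nu>0$ and $\nu\tau\ge\pi$. We use the standard crossing argument [18]. Hold $S$ and $\zeta$ fixed, and increase $\tau'$ from $0$ to $\tau$ in the equation $(\lambda+S)e^{\lambda\tau'}=\zeta$. Solutions with $\operatorname{Re}\lambda\ge0$ remain bounded. Solutions on the imaginary axis can only be $\pm\iota\nu$. They are simple, and at these points

$$
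\operatorname{Re}\Big(\frac{d\lambda}{d\tau'}\Big)^{-1}=\operatorname{Re}\left[-\frac1{\lambda(\lambda+S)}-\frac{\tau'}\lambda\right]=\frac1{\nu^2+S^2}>0 .
$$

Solutions therefore cross the axis only from left to right. It is enough to find one with $\operatorname{Re}\lambda\ge0$ at some $\tau'<\tau$.

If $\operatorname{Re}\zeta\ge S$, take $\tau'=0$ and $\lambda=\zeta-S$. Otherwise, conjugate the equation if necessary so that $\arg\zeta\in[0,\pi]$, and put $\psi=\arg(S+\iota\nu)\in(0,\pi)$. Since $|\zeta|=|S+\iota\nu|$ and $\operatorname{Re}\zeta<S$, we have $\arg\zeta>\psi$. Then $\lambda=\iota\nu$ is a solution at

$$
\tau'=\frac{\arg\zeta-\psi}{\nu}<\frac\pi\nu\le\tau .\qquad∎
$$
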